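\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\toP}{\stackrel{P}{\longrightarrow}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\sumj}{\sum_{j=1}^m}
\newcommand{\done}{\hfill$\square$}

\title{On estimating a tail trend: a short proof by comparing order statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the probability of exceeding a high level changes exponentially with time. De Haan, Klein Tank and Neves introduced three estimators of the rate of change and showed that they are consistent and asymptotically normal. We give a short, elementary proof of their theorem under the same assumptions. The difficult estimator counts exceedances of a random threshold. We obtain the distribution function of each count by comparing two order statistics, so that no empirical process is needed. The argument also corrects one term in the statement: this estimator has no asymptotic bias.
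\end{abstract}

\section{Introduction}\label{SecIntro}

Heavy rainfall may become more frequent at a place where the average rainfall stays the same. A model for changes of this kind was proposed by \citet{HKN}, referred to below as HKN. Let $F_s$ be the distribution function of an observation made at time $s\ge0$, and let $x^*$ be the right endpoint of $F_0$. The model states that, for an unknown real number $c$,
\begin{equation}\label{Trend}
\lim_{x\uparrow x^*}\frac{1-F_s(x)}{1-F_0(x)}=e^{cs}.
\end{equation}
In addition $F_0$ belongs to the max-domain of attraction with index $\gamma\in\mathbb R$. Put
\[
U_s(t):=\inf\{x:\,1-F_s(x)\le 1/t\}\quad(t>1),\qquad h_\gamma(x):=\frac{x^\gamma-1}{\gamma}\quad(x>0).
\]
Here and below, a formula is read as a limit when a parameter in its denominator vanishes. The domain of attraction condition is equivalent to the existence of a positive function $a_0$ with
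\begin{equation}\label{DOA}
\lim_{t\to\infty}\frac{U_0(tx)-U_0(t)}{a_0(t)}=h_\gamma(x),\qquad x>0,
\end{equation}
and if $\gamma>0$ it entails $U_0(t)/a_0(t)\to1/\gamma$ \citep[Theorem 1.1.6 and Lemma 1.2.9]{HF}. We write $a_s$ for a function that plays the same role for $U_s$.

At each of the times $0=s_0<s_1<\dots<s_m$ we observe an i.i.d.\ sample $X_1(s_j),\dots,X_n(s_j)$ from $F_{s_j}$, with order statistics $X_{1,n}(s_j)\le\dots\le X_{n,n}(s_j)$. The $m+1$ samples are independent. Throughout, $k=k_n\to\infty$, $k/n\to0$ and
\[
d_j:=e^{cs_j},\qquad j=0,1,\dots,m.
\]
Let $\hat\gamma^+(s_j)$ and $\hat\gamma(s_j)$ be estimators of $\gamma$, the first one meant for $\gamma>0$, and let $\hat a_{s_j}$ be an estimator of $a_{s_j}(n/k)$. All three are computed from the sample at time $s_j$. The averages of the index estimators over $j=1,\dots,m$ are denoted by $\hat\gamma^+$ and $\hat\gamma$. HKN estimate $c$ in three ways.

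\begin{description}
\item[(i)] For $\gamma>0$, from ratios of high quantiles:
\[
\hat c^{(1)}:=\frac{\sumj s_j\Delta_j}{\hat\gamma^+\sumj s_j^2},\qquad
\Delta_j:=\log X_{n-k,n}(s_j)-\log X_{n-k,n}(0).
\]
\item[(ii)] For any $\gamma$, from differences of high quantiles: with $g(\gamma,x):=\gamma^{-1}\log(1+\gamma x)$,
\[
\hat c^{(2)}:=\frac{\sumj s_j\,g(\hat\gamma,D_j)}{\sumj s_j^2},\qquad
D_j:=\frac{X_{n-k,n}(s_j)-X_{n-k,n}(0)}{\hat a_0}.
\]
\item[(iii)] For any $\gamma$, from numbers of exceedances:
\[
\hat c^{(3)}:=\frac{\sumj\log(N_j/k)}{\sumj s_j},\qquad
N_j:=\#\{i:\,X_i(s_j)>X_{n-k,n}(0)\}.
\]
\end{description}
The proofs will show that these expressions are well defined with probability tending to one.

Most of the effort in HKN goes into $\hat c^{(3)}$. They derive a second order relation for every $U_s$ and replace the normalizing functions by modified ones, in cases depending on $\gamma$ and on the second order parameter $\rho$. Then they apply Gaussian approximations of the tail quantile process and of the tail empirical process \citep[Corollary 2.3.7, Theorems 2.4.2 and 5.1.2]{HF}.

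Later papers treat related statistics in more general models of proportional tails. \citet{EHZ} use a weighted sequential tail empirical process; for extensions to space and time see \citet{FFHNS} and \citet{EFHNZ}. The closest alternative method that we know is that of \citet{BDV}, who combine a coupling with a Donsker theorem, for $\gamma>0$ and negligible second order terms. Ratios of empirical tails also occur in the work of \citet{JHS} on mixtures. The present proof has the following features.
\begin{itemize}
\item No limit theorem for stochastic processes is used. For $\hat c^{(3)}$ we need only the asymptotic normality of one Pareto order statistic from each sample.
\item All samples are normalized by $U_0$ and $a_0$. This removes the second order relation for $U_s$, the modified normalizations and the distinction of cases.
\item Ties need no attention, and the $F_s$ need not be continuous.
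\end{itemize}

Exchanging a count for an order statistic is an old device. It underlies the classical limit theory of sample quantiles \citep{Smirnov} and is familiar from two-sample precedence tests \citep[see][]{CL}. The point here is that, in model \eqref{Trend}, it leads to two order statistics that estimate the \emph{same} level $U_0(n/k)$, where the second order term is zero. The delta method steps for $\hat c^{(1)}$ and $\hat c^{(2)}$ are essentially those of HKN.

Section \ref{SecResults} contains the assumptions and the theorem, and section \ref{SecProofs} the proof. Appendix \ref{AppBias} explains why the bias term given by HKN for $\hat c^{(3)}$ has to be removed. Appendix \ref{AppAux} proves, for completeness, a standard fact on locally uniform convergence.

\section{Results}\label{SecResults}

The assumptions are those of HKN. For consistency, the auxiliary estimators that enter a given $\hat c^{(r)}$ are taken to be consistent:
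\[
\hat\gamma^+(s_j)\toP\gamma,\qquad \hat\gamma(s_j)\toP\gamma,\qquad \hat a_{s_j}/a_{s_j}(n/k)\toP1 .
\]
For asymptotic normality, \eqref{Trend} and \eqref{DOA} are supplemented by one of two conditions. In each we include the accompanying requirements of HKN on $k$ and on the auxiliary estimators. The relations are to hold for all $x>0$ and $j=0,\dots,m$.

\medskip
\noindent{\sc Condition A}\quad Here $\gamma>0$. There are $\tilde\rho\le0$ and a function $\beta$ of constant sign, tending to zero, such that as $t\to\infty$
\begin{equation}\label{CondA}
\frac{U_0(tx)/U_0(t)-x^\gamma}{\beta(t)}\to x^\gamma h_{\tilde\rho}(x),\qquad
\frac{\log U_{s_j}(t)-\log U_0(t)-c\gamma s_j}{\beta(t)}\to h_{\tilde\rho}(d_j).
\end{equation}
Moreover $\sqrt k\,\beta(n/k)\to\lambda\in\mathbb R$ and, with a normal limit,
\begin{equation}\label{AuxA}
\sqrt k\,\bigl(\hat\gamma^+(s_j)-\gamma,\ \log X_{n-k,n}(s_j)-\log U_{s_j}(n/k)\bigr)\tod\bigl(\Gamma^+(s_j),B^+(s_j)\bigr).
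\end{equation}

\noindent{\sc Condition B}\quad There are $\rho\le0$ and a function $\alpha_0$ of constant sign, tending to zero, such that as $t\to\infty$
\begin{align}
R_t(x):=\frac1{\alpha_0(t)}\Bigl\{\frac{U_0(tx)-U_0(t)}{a_0(t)}-h_\gamma(x)\Bigr\}&\to H(x),\label{CondB1}\\
\frac1{\alpha_0(t)}\Bigl\{\frac{U_{s_j}(t)-U_0(t)}{a_0(t)}-h_\gamma(d_j)\Bigr\}&\to H(d_j),\label{CondB2}
\end{align}
where
\[
H(x)=H_{\gamma,\rho}(x):=\frac{h_{\gamma+\rho}(x)-h_\gamma(x)}{\rho}=\int_1^xv^{\gamma-1}h_\rho(v)\,dv .
\]
Moreover $\sqrt k\,\alpha_0(n/k)\to\lambda\in\mathbb R$ and, with a normal limit,
\begin{equation}\label{AuxB}
\sqrt k\,\Bigl(\hat\gamma(s_j)-\gamma,\ \frac{\hat a_{s_j}}{a_{s_j}(n/k)}-1,\ \frac{X_{n-k,n}(s_j)-U_{s_j}(n/k)}{a_{s_j}(n/k)}\Bigr)\tod\bigl(\Gamma(s_j),A(s_j),B(s_j)\bigr).
\end{equation}

Since the samples are independent, \eqref{AuxA} and \eqref{AuxB} hold jointly in $j$, with independent limit vectors. Neither relation will be used for $\hat c^{(3)}$.

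\begin{thm}\label{ThmMain}
Assume \eqref{Trend} and \eqref{DOA}.

\noindent 1. If $\gamma>0$, then $\hat c^{(1)}\toP c$. If Condition A holds, then
\[
\sqrt k\,(\hat c^{(1)}-c)\tod
\frac{\sumj s_j\bigl\{B^+(s_j)-B^+(0)+\lambda h_{\tilde\rho}(e^{cs_j})\bigr\}}{\gamma\sumj s_j^2}
-\frac c\gamma\,\frac1m\sumj\Gamma^+(s_j).
\]
2. For every real $\gamma$, $\hat c^{(2)}\toP c$ and $\hat c^{(3)}\toP c$. If Condition B holds, then
\begin{multline*}
\sqrt k\,(\hat c^{(2)}-c)\tod\sumj s_j\Bigl\{\frac{1-e^{-c\gamma s_j}-c\gamma s_j}{\gamma^2}\,\frac1m\sum_{i=1}^m\Gamma(s_i)+B(s_j)-e^{-c\gamma s_j}B(0)\\
-\frac{1-e^{-c\gamma s_j}}{\gamma}A(0)+\lambda e^{-c\gamma s_j}H(e^{cs_j})\Bigr\}\Big/\sumj s_j^2
\end{multline*}
and, with independent standard Brownian motions $W^{(s_j)}$, $j=0,\dots,m$,
\begin{equation}\label{Limit3}
\sqrt k\,(\hat c^{(3)}-c)\tod\sumj\bigl\{e^{-cs_j}W^{(s_j)}(e^{cs_j})-W^{(0)}(1)\bigr\}\Big/\sumj s_j .
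\end{equation}
\end{thm}

\begin{rem}
This is Theorem 3 of HKN with one correction. Their version of \eqref{Limit3} has an extra term $\lambda b_3(s_j)$ inside the braces. The two statements agree when $\lambda\sum_jb_3(s_j)=0$, and otherwise theirs cannot hold. We prove \eqref{Limit3} for every finite $\lambda$, and Appendix \ref{AppBias} refutes the extra term by a separate argument. Our references to HKN are to the arXiv text; we have not compared it with the journal version.
\end{rem}

\begin{rem}
The limit in \eqref{Limit3} has variance $\bigl(m^2+\sumj e^{-cs_j}\bigr)/\bigl(\sumj s_j\bigr)^2$. The term $m^2$, which replaces the $m$ in Remark 4 of HKN, arises because all counts share one threshold.
\end{rem}

\section{Proofs}\label{SecProofs}

We may take $X_i(s_j)=U_{s_j}(Y_i(s_j))$, where the $Y_i(s_j)$ are independent with $P\{Y_i(s_j)>y\}=1/y$ for $y\ge1$. The order statistic $Y_{n-\ell,n}(s_j)$ is distributed as $S_{n+1}/S_{\ell+1}$, where the $S_i$ are partial sums of independent standard exponential variables. Hence the central limit theorem gives
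\begin{equation}\label{CLT}
\sqrt\ell\,\Bigl(\frac\ell n\,Y_{n-\ell,n}(s_j)-1\Bigr)\tod\xi_j\qquad\text{if }\ell\to\infty,\ \ell/n\to0,
\end{equation}
with $\xi_0,\dots,\xi_m$ independent and standard normal. Define
\[
\Phi_j(t,x):=\frac{U_{s_j}(tx)-U_0(t)}{a_0(t)},\qquad
Z_j(\ell):=\frac{X_{n-\ell,n}(s_j)-U_0(n/k)}{a_0(n/k)}=\Phi_j\Bigl(\frac nk,\,\frac kn\,Y_{n-\ell,n}(s_j)\Bigr).
\]
At most $\ell$ members of a sample exceed a level if and only if the $(\ell+1)$-th largest does not exceed it. So, with or without ties, for integers $0\le\ell<n$,
\begin{equation}\label{Switch}
N_j\le\ell\quad\Longleftrightarrow\quad Z_j(\ell)\le Z_0(k).
\end{equation}

\subsubsection*{Proof of consistency}

By \eqref{DOA}, $U_0$ is not eventually constant, so $1-F_0(x)\to0$ as $x\uparrow x^*$. By \eqref{Trend} the same is true of $1-F_{s_j}(x)$. Given $0<p<d_j<q$, we therefore have
\[
p\,(1-F_0)\le 1-F_{s_j}\le q\,(1-F_0)
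\]
on a half-line $[x_0,\infty)$ with $x_0<x^*$. Inversion gives $U_0(pt)\le U_{s_j}(t)\le U_0(qt)$ for large $t$. Apply \eqref{DOA} and let $p,q\to d_j$ to obtain
\begin{equation}\label{First}
\lim_{t\to\infty}\Phi_j(t,x)=h_\gamma(d_jx),\qquad x>0.
\end{equation}
The convergence is locally uniform, because the functions are monotone in $x$ and the limit is continuous. Together with \eqref{CLT} this yields
\begin{equation}\label{LLN}
Z_j(\ell)\toP h_\gamma(d_j/\theta)\qquad\text{if }\ell/k\to\theta\in(0,\infty).
\end{equation}
In particular $Z_0(k)\toP0$. All three assertions follow from \eqref{LLN}.

\smallskip
\noindent{\bf (i)} For $\gamma>0$ we get $X_{n-k,n}(s_j)/a_0(n/k)\toP h_\gamma(d_j)+1/\gamma=d_j^\gamma/\gamma$. Thus $\Delta_j\toP c\gamma s_j$ and $\hat c^{(1)}\toP c$.

\smallskip
\noindent{\bf (ii)} We have $D_j=\{Z_j(k)-Z_0(k)\}\,a_0(n/k)/\hat a_0\toP h_\gamma(d_j)$. The function $g(\gamma,x)=\int_0^x(1+\gamma v)^{-1}dv$ is smooth on the open set $\{(\gamma,x):1+\gamma x>0\}$, and $g(\gamma,h_\gamma(d_j))=cs_j$. Thus $\hat c^{(2)}\toP c$.

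\smallskip
\noindent{\bf (iii)} Fix $z\ne0$ and take $\ell=\lfloor kd_je^z\rfloor$. By \eqref{Switch},
\[
P\{\log(N_j/k)\le cs_j+z\}=P\{Z_j(\ell)-Z_0(k)\le0\}.
\]
Since $Z_j(\ell)-Z_0(k)\toP h_\gamma(e^{-z})$, this probability tends to $1$ for $z>0$ and to $0$ for $z<0$. Thus $\log(N_j/k)\toP cs_j$ and $\hat c^{(3)}\toP c$.\done

\subsubsection*{Proof of asymptotic normality}

{\bf (i)} By \eqref{CondA} and \eqref{AuxA},
\[
\sqrt k\,(\Delta_j-c\gamma s_j)\tod B^+(s_j)-B^+(0)+\lambda h_{\tilde\rho}(d_j),
\]
jointly in $j$ and jointly with $\sqrt k(\hat\gamma^+-\gamma)$. It remains to insert this in the identity
\[
\hat c^{(1)}-c=\frac1{\hat\gamma^+}\biggl\{\frac{\sumj s_j(\Delta_j-c\gamma s_j)}{\sumj s_j^2}-c\,(\hat\gamma^+-\gamma)\biggr\}.
\]

\noindent{\bf (ii)} By \eqref{First}, $\{U_{s_j}(tx)-U_{s_j}(t)\}/a_0(t)\to h_\gamma(d_jx)-h_\gamma(d_j)=d_j^\gamma h_\gamma(x)$, so that $a_{s_j}(t)/a_0(t)\to d_j^\gamma$. Now
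\[
D_j=\frac{a_0(n/k)}{\hat a_0}\Bigl\{\frac{X_{n-k,n}(s_j)-U_{s_j}(n/k)}{a_0(n/k)}-Z_0(k)+\Phi_j(n/k,1)\Bigr\},
\]
and \eqref{CondB2} and \eqref{AuxB} give, jointly in $j$ and jointly with $\sqrt k(\hat\gamma-\gamma)$,
\[
\sqrt k\,\bigl(D_j-h_\gamma(d_j)\bigr)\tod d_j^\gamma B(s_j)-B(0)+\lambda H(d_j)-h_\gamma(d_j)A(0).
\]
The gradient of $g$ at $(\gamma,h_\gamma(d_j))$ equals $\bigl((1-d_j^{-\gamma}-c\gamma s_j)/\gamma^2,\ d_j^{-\gamma}\bigr)$. The delta method gives the stated limit for $\hat c^{(2)}$.

\medskip
\noindent{\bf (iii)} Subtracting \eqref{CondB1} at $x=d_j$ from \eqref{CondB2} we find
\[
U_{s_j}(t)=U_0(d_jt)+o\bigl(a_0(t)|\alpha_0(t)|\bigr).
\]
Replace $t$ by $tx$ here. Locally uniformly in $x>0$, relation \eqref{CondB1} holds and $a_0(tx)\alpha_0(tx)=O(a_0(t)|\alpha_0(t)|)$; these standard facts are proved in Appendix \ref{AppAux}. Hence, locally uniformly,
\begin{equation}\label{Second}
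\Phi_j(t,x)=h_\gamma(d_jx)+\alpha_0(t)\{H(d_jx)+o(1)\}.
\end{equation}

Fix real numbers $z_1,\dots,z_m$, let $z_0:=0$, and for $j=0,\dots,m$ put
\[
\ell_j:=\bigl\lfloor kd_je^{z_j/\sqrt k}\bigr\rfloor,\qquad V_j:=\frac{kd_j}{n}\,Y_{n-\ell_j,n}(s_j).
\]
Then $\ell_0=k$ and $kd_j/\ell_j=1-z_j/\sqrt k+O(1/k)$. So \eqref{CLT} gives $\sqrt k(V_j-1)\tod d_j^{-1/2}\xi_j-z_j$, jointly in $j$. Since $h_\gamma(1)=H(1)=0$, $h_\gamma'(1)=1$ and $\sqrt k\,\alpha_0(n/k)$ is bounded, \eqref{Second} shows that
\[
\sqrt k\,Z_j(\ell_j)=\sqrt k\,h_\gamma(V_j)+\sqrt k\,\alpha_0(n/k)\{H(V_j)+o_P(1)\}=\sqrt k\,(V_j-1)+o_P(1).
\]
Therefore, by \eqref{Switch},
\begin{align*}
P\bigl\{\sqrt k\,\bigl(\log(N_j/k)-cs_j\bigr)\le z_j,\ 1\le j\le m\bigr\}
&=P\{Z_j(\ell_j)\le Z_0(\ell_0),\ 1\le j\le m\}\\
&\to P\{d_j^{-1/2}\xi_j-\xi_0\le z_j,\ 1\le j\le m\},
\end{align*}
the boundary of the limiting event having probability zero. As the $z_j$ are arbitrary,
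\[
\Bigl(\sqrt k\,\bigl(\log(N_j/k)-cs_j\bigr)\Bigr)_{j=1}^m\tod\bigl(d_j^{-1/2}\xi_j-\xi_0\bigr)_{j=1}^m .
\]
Sum the coordinates, divide by $\sumj s_j$, and represent $\xi_j$ as $d_j^{-1/2}W^{(s_j)}(d_j)$. This gives \eqref{Limit3}.\done

\appendix
\section{On the bias of $\hat c^{(3)}$}\label{AppBias}

This appendix is not needed for the proof. For $\rho<0$ and $\gamma+\rho\neq0$, the extra term of HKN is $\lambda b_3(s_j)$ with
\[
b_3(s)=-\frac{e^{-cs\rho}+1}{\rho(\gamma+\rho)}.
\]
Let $\varepsilon\in\{-1,1\}$ and take $U_s(t)=t+\varepsilon/t$, $t>1$, for all $s$, so that $c=0$. With $a_0(t)=t-\varepsilon/t$ we have
\[
\frac{U_0(tx)-U_0(t)}{a_0(t)}-(x-1)=\frac{2\varepsilon}{t^2-\varepsilon}\cdot\frac{x+x^{-1}-2}{2}.
\]
Thus \eqref{CondB1} holds with $\gamma=1$, $\rho=-2$ and $\alpha_0(t)=2\varepsilon/(t^2-\varepsilon)$, and both sides of \eqref{CondB2} are zero. For $k=\lfloor n^{4/5}\rfloor$ we get $\lambda=2\varepsilon$ and $b_3=-1$. The limit law would then have mean $-2\varepsilon m/\sumj s_j$. But $U_0$ is strictly increasing, so the counts $N_j$ are the same as those computed from the $Y_i(s_j)$. The law of $\hat c^{(3)}$ therefore does not depend on $\varepsilon$, which is a contradiction.

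The discrepancy can be traced to one line near the end of the proof in HKN. When they pass to the limit in the expansion of the tail empirical process, the term containing $\overline\Psi_{\gamma,\rho}$ changes sign and loses the factor $e^{cs\rho}$. With both restored their bias is a multiple of
\[
e^{cs\rho}\,\overline\Psi_{\gamma,\rho}(e^{-cs})-b(s)-\frac{1-e^{-cs\gamma}}{\gamma}\,cs\,I_{\{\rho=0\}}
\]
(in their notation), and this is zero in each of their four cases.

\section{An auxiliary result}\label{AppAux}

The following lemma concerns $U_0$ alone and is well known \citep[see][]{HS,HF}. The proof joins the functional equation of \citet{HS} to the usual measure-theoretic argument for the uniform convergence theorem \citep[section 1.2]{BGT}.

\begin{lem}
Assume \eqref{CondB1}. If $t_n\to\infty$ and $x_n\to x>0$, then
\[
R_{t_n}(x_n)\to H(x)\qquad\text{and}\qquad q_n:=\frac{a_0(t_nx_n)\,\alpha_0(t_nx_n)}{a_0(t_n)\,\alpha_0(t_n)}\to x^{\gamma+\rho}.
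\]
\end{lem}

\noindent{\bf Proof:} Put $p_n:=\{a_0(t_nx_n)/a_0(t_n)-x_n^\gamma\}/\alpha_0(t_n)$. For $y>0$ and large $n$,
\begin{align}
R_{t_n}(x_ny)&=R_{t_n}(x_n)+p_n\,h_\gamma(y)+q_n\,R_{t_nx_n}(y),\label{System}\\
H(xy)&=H(x)+x^\gamma h_\rho(x)\,h_\gamma(y)+x^{\gamma+\rho}H(y).\label{LimitSystem}
\end{align}
The first identity comes from splitting the increment of $U_0$ at $t_nx_n$, and the second from splitting the integral for $H$ at $x$.

Set $R_t(v):=0$ when $tv\le1$. By the substitution $v=x_ny$ and dominated convergence,
\[
\int_0^2\min\bigl(1,|R_{t_n}(x_ny)-H(x_ny)|\bigr)\,dy\to0 .
\]
So every subsequence has a further subsequence along which $R_{t_n}(x_ny)\to H(xy)$ for almost all $y\in(0,2)$. The functions $1,h_\gamma,H$ are continuous, and they are linearly independent on $(0,2)$ because $H'/h_\gamma'=h_\rho$ is not constant. Hence we can choose three such points $y_i$ for which the matrix with rows $(1,h_\gamma(y_i),H(y_i))$ is invertible.

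At these points \eqref{System} is a linear system for $(R_{t_n}(x_n),p_n,q_n)$. Its coefficients and left-hand sides converge to those of \eqref{LimitSystem}, so its solution converges to $(H(x),x^\gamma h_\rho(x),x^{\gamma+\rho})$. This limit does not depend on the subsequence, which proves the lemma.\done

\end{document}
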